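\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\CDTW}{\mathsf{CDTW}}
\newcommand{\OV}{\mathsf{OV}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Yes}{\textsc{Yes}}
\newcommand{\No}{\textsc{No}}

\title{Continuous Dynamic Time Warping in One Dimension\\[4pt]
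\large A Tight Lower Bound and a Near-Quadratic Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous Dynamic Time Warping (CDTW) compares two polygonal curves by traversing both monotonically and integrating the distance between them.
Unlike discrete DTW, it does not depend on how the curves are sampled.
For one-dimensional curves with at most $n$ edges, the fastest known exact algorithm takes $\Oh(n^5)$ time [Buchin, Nusser, and Wong; 2022], and no superlinear lower bound was known.

We determine the complexity of this problem up to subpolynomial factors.
Under the Orthogonal Vectors Hypothesis, it requires $n^{2-o(1)}$ time.
The reduction adapts the freeway construction for low-distance DTW [Boneh, Golan, and Kociumaka; 2026].
That construction stores vectors in run lengths, which curves do not have; we store them in tiny perturbations of a triangle wave.

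We match the lower bound with a deterministic $\Oh(n^2\log^3 n)$-time algorithm in the real RAM.
It rests on an inclusion--exclusion formula that expresses CDTW through distances between single edges and subcurves, and so removes all continuous parameters from the dynamic program.

Both results extend to the low-distance regime.
If every edge has length at least $1$ and the distance is at most $k$, then $\Oh(nk\log^3 n)$ time suffices, and this is near-optimal for every polynomial relation between $k$ and $n$.
\end{abstract}

\section{Introduction}

A time series is usually a sample of a continuous signal.
Dynamic Time Warping (DTW) sums distances between matched samples, so its value depends on where the samples were taken.
The Fr\'echet distance avoids this dependence, but it is a maximum and can be determined by one outlier.
Continuous Dynamic Time Warping (CDTW) has neither drawback.
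Variants of it have been used for contour matching~\cite{SB94}, signature verification~\cite{MP99,EFV07}, and trajectory clustering~\cite{BBKNPW20}, and have been studied as the summed or integral Fr\'echet distance~\cite{Buc07,MSS18}.

We follow the definition of Buchin, Nusser, and Wong~\cite{BNW22}.
A \emph{curve} is a sequence of real \emph{vertices} joined by \emph{edges}.
We parametrize it by arc length, which gives a piecewise linear function $P:[0,|P|]\to\mathbb{R}$ with slopes $\pm1$.
For two curves $P$ and $Q$,
\[
\CDTW(P,Q):=\min_{\gamma}\int_\gamma |P(x)-Q(y)|\,(dx+dy),
\]
where $\gamma$ ranges over the continuous paths from $(0,0)$ to $(|P|,|Q|)$ that are nondecreasing in both coordinates.

\begin{problem}[Continuous Dynamic Time Warping]\label{prob:cdtw}
\emph{Input:} Two one-dimensional curves $P$ and $Q$ with at most $n$ edges each.
\emph{Task:} Compute $\CDTW(P,Q)$.
\end{problem}

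Discrete DTW and the Fr\'echet distance can be computed in near-quadratic time, and the Orthogonal Vectors Hypothesis (OVH) excludes strongly subquadratic algorithms for both~\cite{ABV15,Bri14,BK15}.
Much less is known about CDTW.
Early work gave heuristics and approximation algorithms~\cite{EFV07,MSS18,BBKNPW20}.
The first exact polynomial-time algorithm for Problem~\ref{prob:cdtw} runs in $\Oh(n^5)$ time~\cite{BNW22}.
It propagates piecewise quadratic functions through the parameter space, and its authors left open whether their bound can be improved.
Later work has turned to planar curves~\cite{BBSW25} and to approximations for algebraic curves~\cite{EK26}.
We know of no improvement on the exponent $5$ and of no superlinear lower bound.

Our first result is a quadratic lower bound.
It is the case $\kappa=1$ of the following statement, which also covers small distances.

\begin{mtheorem}\label{thm:lb}
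Assume OVH (Hypothesis~\ref{hyp:ovh}), and fix $0<\kappa\le1$ and $\eps>0$.
No algorithm solves Problem~\ref{prob:cdtw} in time $\Oh(n^{1+\kappa-\eps})$ on all instances with $\CDTW(P,Q)\le n^\kappa$.

This holds even if every edge has length between $1$ and $3$, and the vertices take only six distinct values, all rationals with $\Oh(\log n)$ bits.
\end{mtheorem}

\paragraph{A Near-Quadratic Algorithm}
Our second result shows that the exponent $2$ is the right one.

\begin{mtheorem}\label{thm:ub}
Problem~\ref{prob:cdtw} can be solved exactly by a deterministic algorithm in $\Oh(n^2\log^3n)$ time.
\end{mtheorem}

\paragraph{The Low-Distance Regime}
Rescaling both curves changes the distance arbitrarily, so a bound $k$ on the distance is meaningful only after normalization.
We call a curve \emph{normalized} if each of its edges has length at least $1$.
Discrete DTW with normalized metric costs can be computed in $\Oh(nk)$ time~\cite{Kus19}, and Boneh, Golan, and Kociumaka~\cite{BGK26} recently proved this near-optimal under OVH.
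The continuous measure behaves in the same way: the next bound matches Main Theorem~\ref{thm:lb} for every $\kappa$.

\begin{mtheorem}\label{thm:low}
Given normalized curves $P,Q$ with at most $n$ edges each and a threshold $k\ge1$, one can in $\Oh(nk\log^3n)$ time compute $\CDTW(P,Q)$ or report that it exceeds $k$.
\end{mtheorem}

\paragraph{Computational Model}
Like the algorithm of~\cite{BNW22}, our algorithms work in the real RAM.
They use only comparisons and the four arithmetic operations; we do not analyze their bit complexity.
The reduction is deterministic and handles only $\Oh(\log n)$-bit numbers.
The lower bound therefore holds in the word RAM or the real RAM, for deterministic or randomized algorithms, provided that OVH is assumed in the same model.
Refutations of the Strong Exponential Time Hypothesis were announced in October 2026, but OVH remains open; see~\cite{Chu26}.

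\section{Technical Overview}

The vertices of the two curves cut the rectangle $[0,|P|]\times[0,|Q|]$ into a grid of \emph{cells}.
Cells with the same edge of $P$, or the same edge of $Q$, form a \emph{strip}.

\subsection{Lower Bound (Section~\ref{sec:lb})}

The reduction of~\cite{BGK26} hides vectors in run lengths, which an alignment can ignore at no cost.
After runs are collapsed, both strings are periodic, so the alignment graph contains many parallel \emph{freeways}.
Along a freeway, each vector faces a neutral gadget.
Two vectors meet only when the alignment changes freeways.
We use this idea and the same alternating layout.

\paragraph{Hiding Vectors in Peak Heights}
A run of equal values has arc length zero, so run lengths cannot carry information in a curve.
We start instead from a triangle wave with teeth of a large height $H$.
We lower the peaks of $P$ by small integers $a_i$ and raise the peaks of $Q$ by small integers $b_j$.
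Matching two teeth then costs $(a_i+b_j)^2$, whereas skipping a tooth of $Q$ costs about $\frac12H^2+Hb_j$.
The three orders of magnitude play separate roles.
The term $H^2$ forces a path to skip as few teeth as possible.
The term $Hb_j$ forces it to skip only teeth with $b_j=0$.
What remains to be minimized is the inner product $\sum a_ib_j$ over the matched teeth.
This gives the following reduction.

\begin{theorem}\label{thm:red}
Given an $\OV$ instance with non-empty sets $X,Y\subseteq\{0,1\}^d$, one can in $\Oh((|X|+|Y|)d)$ time construct curves $P,Q$ and a number $\theta$ such that $\CDTW(P,Q)\le\theta$ if and only if the instance has an orthogonal pair.
Each curve has at most $12(|X|+3|Y|)d$ edges, all of length between $1$ and $3$.
The vertices take at most six values, and $\CDTW(P,Q)\le25|Y|d$.
\end{theorem}

\paragraph{Comparison with Previous Lower Bounds}
Reductions for discrete DTW~\cite{ABV15,BK15,BGK26} rely on the fact that a string can wait only at one of its letters.
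A curve can wait at any intermediate height, so their soundness arguments do not apply.
We keep every peak of $P$ at or below every peak of $Q$.
The difference $P-Q$ then alternates in sign at the vertices of $Q$, which yields an exact lower bound for every path.

\subsection{Upper Bound (Section~\ref{sec:ub})}

An optimal path may let one curve wait at a height that is not a vertex.
Such heights are the continuous parameters of the problem, and it appears that consecutive ones could depend on each other in long chains.
We show that some optimal path has no such dependence between different strips.
Whenever that path turns from one strip into another, either it passes a grid point, or its cost in the turning cell splits into a term for the entry point and a term for the exit point.

It follows that the cost between consecutive grid points of the path can be computed by inclusion--exclusion.
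We add the corner-to-corner distances of the straight runs of cells and subtract those of the turning cells.
The result is a discrete dynamic program with $\Oh(n^2)$ states, of the same shape as sequence alignment with gap costs~\cite{GG89}.
Its transition costs satisfy the quadrangle inequality, so only $\Oh(n^2\log n)$ of them are needed.
Each is the distance between one edge and a subcurve.
This is essentially an $L_1$ isotonic regression problem, and we evaluate it in $\Oh(\log^2n)$ time using the standard decomposition of such problems into levels.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Paths.}
Deleting repeated vertices and vertices at which the direction does not change leaves the function $P$ unchanged.
We may thus assume that edges alternately ascend and descend, and that each curve has at least one edge.
The vertices of $P$ lie at parameters $0=x_0<\dots<x_{n_P}$, and those of $Q$ at $0=y_0<\dots<y_{n_Q}$.
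The points $(x_i,y_j)$ are \emph{grid points}.

We write $u\preceq u'$ if $u$ is coordinatewise at most $u'$.
A \emph{path} is continuous and nondecreasing in both coordinates, and it is parametrized by the \emph{time} $\tau=x+y$.
The \emph{gap} at a point is $g(x,y):=P(x)-Q(y)$, and the \emph{cost} of a path is $\int|g|\,d\tau$.
Along any path, both coordinates and the gap are $1$-Lipschitz in $\tau$.
By the Arzel\`a--Ascoli theorem, the paths between two points $u\preceq u'$ form a compact set.
Hence the minimum cost $\dist(u,u')$ is attained.
A \emph{$P$-segment} is a piece of a path on which only $x$ changes, and a \emph{$Q$-segment} is one on which only $y$ changes.

\paragraph{Cells.}
The cell $C_{i,j}$ is the closed rectangle $[x_{i-1},x_i]\times[y_{j-1},y_j]$.
It is \emph{parallel} if its two edges have the same direction, and \emph{opposite} otherwise.
The cells with a fixed index $i$ form \emph{$P$-strip} $i$, and those with a fixed index $j$ form \emph{$Q$-strip} $j$.
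For a rectangle $R$, let $\first(R)$ and $\last(R)$ be its smallest and largest corners, and let $c(R):=\dist(\first(R),\last(R))$.
Costs are invariant under swapping the curves and under negating both of them.

Shortest paths inside a cell are well understood~\cite{MSS18,BNW22}; we include a proof of the form that we need.
For $u=(x,y)$, let $\hi(u):=\max\{P(x),Q(y)\}$ and $\lo(u):=\min\{P(x),Q(y)\}$.
Let $\varphi(t):=\max\{0,t\}^2$.

\begin{lemma}\label{lem:cell}
Let $u\preceq u'$ be points of a cell $C$.
\begin{enumerate}
\item If $C$ is opposite, then every path from $u$ to $u'$ costs $\Phi(u')-\Phi(u)$, for a function $\Phi$ that depends only on $C$.
\item If both edges of $C$ ascend, then the shortest path from $u$ to $u'$ is unique, and
\[
\dist(u,u')=\tfrac12g(u)^2+\tfrac12g(u')^2-\varphi\bigl(\hi(u)-\lo(u')\bigr).
\]
If $\hi(u)\le\lo(u')$, the path consists of an axis-parallel segment, a diagonal segment with gap $0$, and another axis-parallel segment.
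Otherwise, it consists of a $P$-segment and a $Q$-segment, in some order, and its gap never vanishes.
Any of these segments may be a single point.
\end{enumerate}
\end{lemma}
\begin{proof}
In an opposite cell, $g$ is an affine function of $\tau$ with slope $\pm1$, so we can take $\Phi=\pm\frac12g|g|$.

Now let both edges ascend, and let $\tau_0,\tau_1$ be the times of $u,u'$.
At time $\tau$, every path satisfies
\begin{equation}\label{eq:pointwise}
|g|\ge\max\{0,\ |g(u)|-(\tau-\tau_0),\ |g(u')|-(\tau_1-\tau)\}.
\end{equation}
If $\hi(u)\le\lo(u')$, raise the lower curve to $\hi(u)$, raise both together to $\lo(u')$, and finish the remaining curve.
This costs $\frac12g(u)^2+\frac12g(u')^2$.
Otherwise, one curve at $u$ is above the other curve at $u'$ by $o:=\hi(u)-\lo(u')>0$.
Move the lower curve to its destination, and then the upper one.
This costs $\frac12(g(u)^2-o^2)+\frac12(g(u')^2-o^2)$.

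In both cases, \eqref{eq:pointwise} is tight at all times.
Every shortest path therefore has the same $|g|$ at all times and, by continuity, the same $g$.
In a parallel cell, $\tau$ and $g$ determine the position, so the shortest path is unique.
\end{proof}

\paragraph{Traces.}
Consider a path from $\first(C_{i_0,j_0})$ to a point of $C_{i_1,j_1}$, where $i_0\le i_1$ and $j_0\le j_1$.
For $i\in[i_0\dd i_1)$, its \emph{$P$-event} $i$ is the first time at which $x=x_i$.
The \emph{$Q$-events} $j\in[j_0\dd j_1)$ are defined in the same way.
Sort all events by time, breaking ties arbitrarily.
Starting from $C_{i_0,j_0}$ and increasing the corresponding index at each event, we obtain a sequence of cells, called the \emph{trace} of the path.
Between consecutive events, the path stays in the current cell of its trace.

\paragraph{Online Minimization.}
We use the following classical speed-up of dynamic programming.

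\begin{lemma}[\cite{HL87,GG89}]\label{lem:monge}
Let $w(s,t)$, for $1\le s<t\le N$, satisfy $w(s,t)+w(s',t')\le w(s,t')+w(s',t)$ whenever $s<s'<t<t'$.
Suppose that real numbers $E(1),E(2),\dots$ arrive one at a time.
Then each value $\min_{s<t}\bigl(E(s)+w(s,t)\bigr)$ can be reported once $E(t-1)$ has arrived, using $\Oh(N\log N)$ operations and evaluations of $w$ in total.
\end{lemma}

Indeed, a new candidate $s$ is best for a suffix of the remaining indices $t$.
This suffix is found by discarding dominated candidates and performing one binary search.

\paragraph{Orthogonal Vectors.}
The $\OV$ problem asks whether two sets $X,Y\subseteq\{0,1\}^d$, with $d\ge1$, contain vectors $\vec u\in X$ and $\vec v\in Y$ with $\vec u\cdot\vec v=0$.
We need only the following form of the hypothesis, which is implied by its logarithmic-dimension version; see~\cite{Wil05,BGK26}.

\begin{hypothesis}[OVH]\label{hyp:ovh}
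For no $\eps>0$ can $\OV$ with $|X|=|Y|=s$ be solved in time $\Oh(s^{2-\eps}\poly(d))$.
\end{hypothesis}

\section{Lower Bound}\label{sec:lb}

We first compute the distance between two perturbed triangle waves exactly.
We then choose the perturbations to prove Theorem~\ref{thm:red}, and derive Main Theorem~\ref{thm:lb} by batching.

\subsection{Reduction}

\subsubsection{Combs}

For positive numbers $h_1,\dots,h_N$, the \emph{comb} $\Lambda(h_1,\dots,h_N)$ is the curve with vertices $0,h_1,0,\dots,0,h_N,0$.
It has $N$ \emph{teeth}, and its interior vertices are alternately \emph{peaks} and \emph{valleys}.

Let $\ba$ and $\bb$ be sequences of lengths $N$ and $N+r$, where $\bb$ has at least $r$ zeros.
Let $\mu(\ba,\bb)$ be the minimum of $\ba\cdot\bb'$ over all sequences $\bb'$ obtained by deleting exactly $r$ zeros from $\bb$.

\begin{lemma}\label{lem:comb}
Suppose that $N,W\ge1$ and that all entries of $\ba$ and $\bb$ are integers in $[0\dd W]$.
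Let $H:=4W^2N$, $P:=\Lambda(H-a_1,\dots,H-a_N)$, and $Q:=\Lambda(H+b_1,\dots,H+b_{N+r})$.
Then
\[
\CDTW(P,Q)=\tfrac12rH^2+\|\ba\|^2+\|\bb\|^2+2\mu(\ba,\bb)\le\tfrac12rH^2+H.
\]
\end{lemma}
\begin{proof}
Deleting zeros preserves $\|\bb\|$.
The claimed value is therefore $V:=\frac12rH^2+\min_{\bb'}\|\ba+\bb'\|^2$, and $V\le\frac12rH^2+4W^2N=\frac12rH^2+H$.

\emph{Upper bound.}
Fix $\bb'$ and match the teeth of $P$ in order with the undeleted teeth of $Q$.
For the $i$th pair, both curves ascend together until $P$ reaches its peak.
Then $Q$ visits its own peak and returns, at cost $(a_i+b'_i)^2$, and both curves descend together.

Deleted teeth have height $H$, and all teeth have height at least $H/2$.
Consider a maximal group of $t$ consecutive deleted teeth.
If an undeleted tooth follows the group, interrupt the next common ascent at height $H/2$.
Otherwise, interrupt the last common descent at that height.
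While $P$ waits, $Q$ passes $t$ peaks and $t$ valleys and returns to height $H/2$, moving in its original direction.
This costs $4t\cdot\frac12(H/2)^2=\frac12tH^2$.
For the best $\bb'$, the total is $V$.

\emph{Lower bound.}
Take any path from $(0,0)$ to $(|P|,|Q|)$ and its events.
We have $g\le0$ at the peaks of $Q$, because no peak of $P$ is higher than a peak of $Q$.
We have $g\ge0$ at the valleys of $Q$, and $g=0$ at both ends of the path.
So $g$ vanishes between any two consecutive $Q$-events.
Since $g$ is $1$-Lipschitz, moving between a zero and a point with gap $g_0$ costs at least $\frac12g_0^2$.
Applying this on both sides of every $Q$-event, we get
\begin{equation}\label{eq:squares}
\text{cost}\ \ge\sum_{Q\text{-events}}g^2.
\end{equation}

The total number of events is even.
Group the first with the second, the third with the fourth, and so on.
Both curves start by ascending, so the current cell before each pair is parallel.
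A pair with one event from each curve thus consists of two peaks or two valleys.
If it consists of two peaks, we call their teeth \emph{matched}.
A pair with both events from one curve contains exactly one peak, whose tooth we call \emph{skipped}.
Every tooth is matched or skipped, and the matching preserves order.
If $r_P$ teeth of $P$ are skipped, then $r+r_P$ teeth of $Q$ are skipped.

Suppose that tooth $j$ of $Q$ is matched with tooth $i$ of $P$.
At the peak event of $Q$, the curve $P$ is on an edge of tooth $i$.
This event contributes at least $(a_i+b_j)^2$ to~\eqref{eq:squares}.

Suppose that tooth $j$ of $Q$ is skipped.
Between the two events of its pair, the path is in an opposite cell and $Q$ traverses an edge of length $H+b_j$.
The gaps at the two events differ by at least this length.
Together they contribute at least $\frac12(H+b_j)^2\ge\frac12H^2+Hb_j$.

If $r_P\ge1$, or if some skipped tooth has $b_j\ge1$, the cost is therefore at least $\frac12rH^2+H\ge V$.
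Otherwise, the skipped teeth are exactly $r$ zeros of $\bb$, and all teeth of $P$ are matched.
The cost is then at least $\frac12rH^2+\|\ba+\bb'\|^2\ge V$ for the corresponding $\bb'$.
\end{proof}

\subsubsection{Gadgets}

Let $X=\{\vec u_0,\dots,\vec u_{s-1}\}$ and $Y=\{\vec v_0,\dots,\vec v_{m-1}\}$.
Set $W:=d+1$ and $\ell:=d+2$.
We use two kinds of \emph{slots} of length $\ell$ and one kind of \emph{block} of length $\ell-1$:
\[
\begin{aligned}
G_X(\vec u)&:=(\vec u[1],\dots,\vec u[d],\,0,\,W),\\
\bot&:=(0,\dots,0,\,W,\,W),\\
G_Y(\vec v)&:=(1+d\vec v[1],\dots,1+d\vec v[d],\,1).
\end{aligned}
\]
Every slot ends with the entry $W$, which acts as a wall.
Blocks contain no zeros, so deletions cannot split them.

The sequence $\ba$ consists of $2(s+2m-1)$ slots, numbered from $0$.
Slot $2(i+m)+1$ is $G_X(\vec u_i)$ for $i\in[0\dd s)$, and all other slots are $\bot$.
With $T:=s+m$, and writing $\bigodot$ for concatenation, let
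\[
\bb:=0^{2m\ell}\ \bigodot_{t=0}^{T-1}\bigl(G_Y(\vec v_{t\bmod m})\,0^{\ell+1}\bigr)\ 0^{2m\ell}.
\]
Thus $\bb$ is longer than $\ba$ by $r:=2(m+1)\ell$, and it has at least $r$ zeros.

After the deletions, each block faces a window of $\ell-1$ consecutive entries of $\ba$.
Its \emph{price} is its inner product with that window, and $\ba\cdot\bb'$ is the sum of the $T$ prices.

\begin{lemma}\label{lem:price}
The price of a block $G_Y(\vec v)$ is at most $W-1$ if its window starts a slot $G_X(\vec u)$ with $\vec u\cdot\vec v=0$.
It is exactly $W$ if the window starts a slot $\bot$.
In every other case, it is at least $W$.
\end{lemma}
\begin{proof}
A window that does not start a slot contains a wall, and all entries of the block are at least $1$.
At the start of $\bot$, the price is $W\cdot1$.
At the start of $G_X(\vec u)$, it is $\|\vec u\|_1+d\,(\vec u\cdot\vec v)$.
This is at most $d$ if the vectors are orthogonal, and at least $d+1$ otherwise.
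\end{proof}

Consecutive blocks start $2\ell$ positions apart, and every even slot is $\bot$.
Retaining $2\lambda\ell$ of the leading zeros therefore puts every block on a slot $\bot$, whatever the vectors are.
These placements are the freeways of the construction.

\subsubsection{YES Instances}

\begin{lemma}\label{lem:yes}
If $(X,Y)$ is a \Yes{} instance, then $\mu(\ba,\bb)\le TW-1$.
\end{lemma}
\begin{proof}
Let $\vec u_i\cdot\vec v_j=0$.
Choose $t^*\in[i+1\dd i+m]$ with $t^*\equiv j\pmod m$, and set $\lambda:=i+m+1-t^*$.
Then $1\le t^*\le T-1$ and $1\le\lambda\le m$.

Delete $2(m-\lambda)\ell$ zeros from the initial run $0^{2m\ell}$ and $2\lambda\ell$ zeros from the final one.
Delete also $\ell$ zeros immediately before block $t^*$ and $\ell$ zeros immediately after it.
These are $r$ deletions in total.

A block $t<t^*$ now starts slot $2(t+\lambda)$, and a block $t>t^*$ starts slot $2(t+\lambda-1)$.
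All these slots are $\bot$.
Block $t^*$ changes between the two freeways: it starts slot $2(t^*+\lambda)-1=2(i+m)+1$, which is $G_X(\vec u_i)$.
By Lemma~\ref{lem:price}, the prices sum to at most $(T-1)W+(W-1)$.
\end{proof}

\subsubsection{NO Instances}

\begin{lemma}\label{lem:no}
If $(X,Y)$ is a \No{} instance, then $\mu(\ba,\bb)\ge TW$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:price}, each of the $T$ blocks has price at least $W$ wherever it is placed.
\end{proof}

\subsubsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Build the combs of Lemma~\ref{lem:comb} from $\ba$ and $\bb$, and multiply all heights by $2/H$.
This multiplies the distance by $4/H^2$.
By Lemmas~\ref{lem:comb}, \ref{lem:yes}, and~\ref{lem:no}, the instance has an orthogonal pair if and only if the distance is at most
\[
\theta:=\tfrac4{H^2}\bigl(\tfrac12rH^2+\|\ba\|^2+\|\bb\|^2+2(TW-1)\bigr).
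\]
The entries of both sequences lie in $\{0,1,W\}$, so the vertices take at most six values.
Since $W\le H/2$, the edge lengths lie in $[1,3]$.
The longer curve has $2|\bb|=4(s+3m)\ell\le12(s+3m)d$ edges.
Finally, the distance is at most $2r+4/H\le24md+1\le25md$.
The construction takes time linear in the size of the output.
\end{proof}

\subsection{Proof of Main Theorem~\ref{thm:lb}}

Suppose that an algorithm with running time $\Oh(n^{1+\kappa-\eps})$ exists, and take an $\OV$ instance with $|X|=|Y|=s$.
Split $Y$ into $\Oh(s^{1-\kappa})$ groups of at most $\lceil s^\kappa\rceil$ vectors.
Apply Theorem~\ref{thm:red} to $X$ and each group.

Set $n:=s\lceil(50d)^{1/\kappa}\rceil$.
Every constructed curve has at most $48sd\le n$ edges, and every distance is at most $50s^\kappa d\le n^\kappa$.
The vertices are rationals with $\Oh(\log n)$ bits.
We can therefore run the algorithm on every group and compare its answer with the threshold.
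The total time is
\[
\Oh\bigl(s^{1-\kappa}(n^{1+\kappa-\eps}+sd)\bigr)=\Oh\bigl(s^{2-\min\{\eps,\kappa\}}\poly(d)\bigr),
\]
which contradicts OVH.
For a randomized algorithm, we repeat each call $\Oh(\log s)$ times and take the majority.\qed

\section{Upper Bound}\label{sec:ub}

In this section, $P$ and $Q$ are arbitrary one-dimensional curves.

\subsection{The Shape of an Optimal Path}

Among the shortest paths from $(0,0)$ to $(|P|,|Q|)$, let $\gamma^*$ be one that minimizes $\int x\,d\tau$.
It exists by compactness.
Every subpath of $\gamma^*$ is a shortest path, and minimizes the same integral among the shortest paths between its endpoints.

Inside a parallel cell, $\gamma^*$ has the form given in Lemma~\ref{lem:cell}.
Inside an opposite cell, all paths cost the same, so $\gamma^*$ is a $Q$-segment followed by a $P$-segment.
Hence $\gamma^*$ consists of finitely many $P$-segments, $Q$-segments, and diagonal segments with gap $0$.
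We take these segments to be maximal and of positive length.

The next lemma is the main structural fact.

\begin{lemma}\label{lem:corner}
If a $P$-segment and a $Q$-segment of $\gamma^*$ meet at a point $u$ in the interior of a cell, then $g(u)=0$.
\end{lemma}
\begin{proof}
Suppose that $g(u)\ne0$, and write $u=(\xi,\eta)$.
We distinguish two cases.

\emph{Case 1: both segments contain a point with gap $0$.}
We construct a cheaper path.
By symmetry, we may assume that the $Q$-segment comes first and that $g(u)>0$.
Let the two points with gap $0$ be $(\xi,\eta_0)$ and $(\xi_1,\eta)$.
Set $p:=P(\xi)=Q(\eta_0)$ and $q:=Q(\eta)=P(\xi_1)$, so that $p>q$.

Let $z:=(p+q)/2$.
Let $\xi^*$ be the first parameter in $[\xi,\xi_1]$ with $P(\xi^*)=z$, and let $\eta^*$ be the last parameter in $[\eta_0,\eta]$ with $Q(\eta^*)=z$.
Then $\xi^*>\xi$, $P\ge z$ on $[\xi,\xi^*]$, and $Q\le z$ on $[\eta^*,\eta]$.
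Replace the subpath
\[
(\xi,\eta^*)\to(\xi,\eta)\to(\xi^*,\eta)
\qquad\text{by}\qquad
(\xi,\eta^*)\to(\xi^*,\eta^*)\to(\xi^*,\eta).
\]
While $P$ traverses $[\xi,\xi^*]$, the absolute gap drops from $P-q$ to $P-z$.
While $Q$ traverses $[\eta^*,\eta]$, it drops from $p-Q$ to $z-Q$.
The new path is strictly cheaper, a contradiction.

\emph{Case 2: one of the segments, including its endpoints, has no point with gap $0$.}
Suppose that it is the $Q$-segment, and let it run from $(\xi,\eta_0)$ to $(\xi,\eta_1)$.
Since $\xi$ is interior to an edge of $P$, the segment contains neither endpoint of $\gamma^*$.
Its two neighbors are not diagonal, because its endpoints have nonzero gap.
So both neighbors are $P$-segments.

For $\delta$ close to $0$ and of either sign, we can thus slide the segment to $x=\xi+\delta$, lengthening one neighbor and shortening the other.
The gap has a constant sign $\sigma$ near the segment, and $P$ is linear near $\xi$.
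The cost therefore changes by exactly
\[
\delta\cdot\sigma\bigl(P'(\xi)(\eta_1-\eta_0)+Q(\eta_1)-Q(\eta_0)\bigr).
\]
As $\gamma^*$ is a shortest path, the coefficient of $\delta$ is zero, and both directions of sliding preserve the cost.
One of the two directions decreases $\int x\,d\tau$, contrary to the choice of $\gamma^*$.
If the $P$-segment has no point with gap $0$, the same argument applies with the curves swapped.
\end{proof}

\subsection{From Paths to Staircases}

We next show that the cost of crossing a cell can be split between the entry point and the exit point, with an error of known sign.

\begin{lemma}\label{lem:split}
For points $u\preceq u'$ of a cell $C$,
\[
\dist(u,u')\le\dist(u,\last(C))+\dist(\first(C),u')-c(C).
\]
Equality holds if $C$ is opposite, or if the shortest path from $u$ to $u'$ contains a point with gap $0$.
\end{lemma}
\begin{proof}
For opposite cells, equality follows from part 1 of Lemma~\ref{lem:cell}.
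Otherwise, we may assume that both edges ascend.
Write $\alpha:=\hi(u)$, $\beta:=\lo(u')$, $\alpha_0:=\hi(\first(C))$, and $\beta_0:=\lo(\last(C))$.
Then $\alpha_0\le\alpha$ and $\beta\le\beta_0$.
By part 2 of Lemma~\ref{lem:cell}, the right-hand side minus the left-hand side equals
\[
\varphi(\alpha-\beta)+\varphi(\alpha_0-\beta_0)-\varphi(\alpha-\beta_0)-\varphi(\alpha_0-\beta).
\]
The first two arguments are the largest and the smallest of the four, and they have the same sum as the last two.
The expression is thus nonnegative by the convexity of $\varphi$.
If the shortest path contains a point with gap $0$, then $\alpha\le\beta$, and all four terms vanish.
\end{proof}

A \emph{staircase} is a sequence of cells in which each step increases exactly one index by $1$.
Every trace is a staircase.
A maximal sequence of steps in one direction covers a rectangle of at least two cells, which we call a \emph{run}.
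A staircase with a single cell has that cell as its only run.
Consecutive runs share one cell, called a \emph{turn}.
For a staircase $S$ with runs $R_1,\dots,R_h$ and turns $K_1,\dots,K_{h-1}$, define
\[
\val(S):=\sum_{e=1}^hc(R_e)-\sum_{e=1}^{h-1}c(K_e).
\]
We say that $S$ \emph{starts} at $\first(R_1)$ and \emph{ends} at $\last(R_h)$.
Note that $\last(R_e)=\last(K_e)$ and $\first(R_{e+1})=\first(K_e)$.

\begin{lemma}\label{lem:sound}
If a staircase $S$ starts at $v$ and ends at $v'$, then $\dist(v,v')\le\val(S)$.
\end{lemma}
\begin{proof}
Let $\gamma_e$ be a shortest path from $\first(R_e)$ to $\last(R_e)$.
For $1\le e<h$, let $u_e$ be the first point of $\gamma_e$ in $K_e$, and let $u'_e$ be the first point of $\gamma_{e+1}$ in the second cell of $R_{e+1}$.
Set $u'_0:=v$ and $u_h:=v'$.

Both $u_e$ and $u'_e$ lie on the boundary of $K_e$, and $u_e\preceq u'_e$.
Indeed, if $K_e=C_{i,j}$ and $R_e$ lies in $P$-strip $i$, then $u_e$ has $y=y_{j-1}$ and $u'_e$ has $x=x_i$; the other case is symmetric.
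Moreover, $\gamma_e$ visits $u'_{e-1}$ no later than $u_e$.
Splitting each $\gamma_e$ at these two points gives
\begin{equation}\label{eq:val}
\val(S)=\sum_{e=1}^h\dist(u'_{e-1},u_e)+\sum_{e=1}^{h-1}\Bigl(\dist(u_e,\last(K_e))+\dist(\first(K_e),u'_e)-c(K_e)\Bigr).
\end{equation}
By Lemma~\ref{lem:split}, the $e$th term of the second sum is at least $\dist(u_e,u'_e)$.
The triangle inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $v$ and $v'$ be grid points that $\gamma^*$ visits consecutively, and let $\gamma$ be the subpath between them.
Then either $\gamma$ is a side of a cell, or its trace $S$, taken from the cell with first corner $v$ to the cell with last corner $v'$, satisfies $\val(S)\le\dist(v,v')$.
\end{lemma}
\begin{proof}
If $v$ and $v'$ share a coordinate, then $\gamma$ is a side of a cell, because it contains no other grid point.
So assume that they differ in both coordinates.

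Let $u_e$ and $u'_e$ be the positions of $\gamma$ at the events that enter and leave the turn $K_e$, and set $u'_0:=v$ and $u_h:=v'$.
Events take place on grid lines strictly between $v$ and $v'$, so their positions are not grid points.
By the triangle inequality in each run, $\val(S)$ is at most the right-hand side of~\eqref{eq:val}.
It suffices to show that Lemma~\ref{lem:split} holds with equality for $u_e,u'_e$ in every turn.
That right-hand side is then the cost of $\gamma$.

Suppose that equality fails in $K_e=C_{i,j}$.
Then the cell is parallel, and the gap of $\gamma$ does not vanish between $u_e$ and $u'_e$.
By symmetry, let $u_e=(\xi,y_{j-1})$ and $u'_e=(x_i,\eta)$, where $x_{i-1}<\xi<x_i$ and $y_{j-1}<\eta<y_j$.
By Lemma~\ref{lem:cell}, this part of $\gamma$ consists of a $P$-segment and a $Q$-segment.
They meet at $(x_i,y_{j-1})$ or at $(\xi,\eta)$.
The former is a grid point distinct from $v$ and $v'$, which $\gamma$ does not visit.
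The latter is an interior point of the cell with nonzero gap, which Lemma~\ref{lem:corner} excludes.
\end{proof}

\subsection{Comparing an Edge with a Subcurve}

For $s\le t$, let $w_i(s,t):=c(C_{i,s}\cup\dots\cup C_{i,t})$ and $w'_j(s,t):=c(C_{s,j}\cup\dots\cup C_{t,j})$ be the costs of runs in $P$-strip $i$ and $Q$-strip $j$.

\begin{lemma}\label{lem:qi}
Each function $w_i$ and $w'_j$ satisfies the inequality of Lemma~\ref{lem:monge}.
\end{lemma}
\begin{proof}
Let $s<s'<t<t'$.
The shortest paths that define $w_i(s,t')$ and $w_i(s',t)$ both cross $P$-strip $i$.
The first one starts at a smaller value of $y$ and ends at a larger one, so the paths intersect.
Exchanging their suffixes at a common point gives paths for $(s,t)$ and $(s',t')$ of the same total cost.
The proof for $w'_j$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:oracle}
After $\Oh(n^2\log n)$-time preprocessing, any value $w_i(s,t)$ or $w'_j(s,t)$ can be computed in $\Oh(\log^2n)$ time.
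\end{lemma}
\begin{proof}
By swapping and negating the curves, it suffices to handle $w_i(s,t)$ when edge $i$ of $P$ ascends, say from height $a$ to height $b$.
We use the height $z=P(x)$ as the first coordinate in this strip.

\emph{Decomposition into levels.}
Define
\[
F(z,y):=\int_0^y|z-Q(\eta)|\,d\eta
\qquad\text{and}\qquad
L(z,y):=|z-Q(y)|-\int_0^y\sgn(z-Q(\eta))\,d\eta.
\]
Since $Q$ has no constant pieces, $F$ is continuously differentiable, and $|z-Q(y)|\,(dz+dy)=dF+L\,dz$.
A path from $(a,y_{s-1})$ to $(b,y_t)$ therefore costs $F(b,y_t)-F(a,y_{s-1})+\int L\,dz$.

For fixed $z$, we have $\partial_yL=-(1+Q'(y))\sgn(z-Q(y))$ almost everywhere.
As $1+Q'\ge0$, it follows that
\begin{equation}\label{eq:submod}
L(z,y')-L(z,y)\text{ is nonincreasing in }z\quad\text{whenever }y\le y'.
\end{equation}
Let $M_{s,t}(z):=\min\{L(z,y):y\in[y_{s-1},y_t]\}$.
By~\eqref{eq:submod}, the largest minimizer $y(z)$ is nondecreasing in $z$.
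Its graph, completed by $Q$-segments, is a path that minimizes $L$ at every level.
Hence
\begin{equation}\label{eq:level}
w_i(s,t)=F(b,y_t)-F(a,y_{s-1})+\int_a^bM_{s,t}(z)\,dz.
\end{equation}

\emph{Merging two ranges.}
We claim that $M_{s',t'}-M_{s,t}$ is nonincreasing if $s\le s'$ and $t\le t'$.
Let $z<z'$, let $y'$ attain $M_{s',t'}(z)$, and let $y$ attain $M_{s,t}(z')$.
We need to show that
\[
M_{s',t'}(z')+M_{s,t}(z)\le L(z,y')+L(z',y).
\]
If $y\le y'$, the left-hand side is at most $L(z',y')+L(z,y)$, and \eqref{eq:submod} applies.
If $y>y'$, then both $y$ and $y'$ lie in both ranges, and the inequality is immediate.
Consequently, the minimum of the two functions equals $M_{s,t}$ up to some threshold and $M_{s',t'}$ beyond it.

\emph{Preprocessing.}
Let $Z$ be the sorted set of the $\Oh(n)$ vertex heights of both curves, and restrict all functions to $[\min Z,\max Z]$.
We have $L(z,0)=|z-Q(0)|$, and $L$ does not change along a descending edge of $Q$.
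If edge $j$ of $Q$ ascends from $q$ to $q'$, then
\[
\begin{aligned}
L(z,y_j)&=L(z,y_{j-1})-2\bigl(|z-q|-|z-q'|\bigr),\\
M_{j,j}(z)&=L(z,y_{j-1})-2\bigl(\min\{\max\{z,q\},q'\}-q\bigr).
\end{aligned}
\]
So every $M_{j,j}$ is continuous and piecewise linear, with breakpoints in $Z$.
All these functions, and the values $F(z,y_j)$ for $z\in Z$, are computed in $\Oh(n^2)$ time.

By doubling, we compute $M_{s,t}$ for each of the $\Oh(n\log n)$ ranges whose length is a power of two.
Each merge adds at most one breakpoint, so $M_{s,t}$ has at most $t-s$ breakpoints outside $Z$.
It is thus built in $\Oh(n)$ time.
We store its breakpoints in sorted order, together with its integral up to each of them.
The value or integral of a stored function is then available in $\Oh(\log n)$ time.

\emph{Queries.}
Any range $[s\dd t]$ is the union of two stored ranges of equal length, and $M_{s,t}$ is the minimum of their functions.
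The difference of these functions is monotone.
Binary search over the breakpoints of the first and then of the second finds, in $\Oh(\log^2n)$ time, an interval that contains the threshold and on which both are linear.
Solving a linear equation gives the threshold.
At most two stored integrals and two values of $F$ now evaluate~\eqref{eq:level}.
\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Main Theorem~\ref{thm:ub}]
We compute a value $D(i,j)$ for each grid point, and values $A(i,j)$ and $B(i,j)$ for each cell.
Set $D(0,0):=0$, and treat undefined terms and empty minima as $\infty$.
The recurrences are
\[
\begin{aligned}
A(i,j)&:=\min_{1\le s<j}\Bigl(\min\bigl\{D(i-1,s-1),\ B(i,s)-c(C_{i,s})\bigr\}+w_i(s,j)\Bigr),\\
B(i,j)&:=\min_{1\le s<i}\Bigl(\min\bigl\{D(s-1,j-1),\ A(s,j)-c(C_{s,j})\bigr\}+w'_j(s,i)\Bigr),\\
D(i,j)&:=\min\bigl\{A(i,j),\ B(i,j),\ D(i-1,j-1)+c(C_{i,j}),\\
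&\qquad\qquad D(i-1,j)+\dist((x_{i-1},y_j),(x_i,y_j)),\\
&\qquad\qquad D(i,j-1)+\dist((x_i,y_{j-1}),(x_i,y_j))\bigr\}.
\end{aligned}
\]
The algorithm returns $D(n_P,n_Q)$.

\paragraph{Correctness.}
Consider the staircases with at least two cells whose last cell is $C_{i,j}$ and whose last run lies in $P$-strip $i$.
By induction, $A(i,j)$ is the minimum, over these staircases $S$, of $\val(S)$ plus the value of $D$ at the start of $S$.
The two terms of the inner minimum correspond to the last run being the only run, or beginning at a turn $C_{i,s}$.
The same holds for $B(i,j)$ and $Q$-strip $j$.

Thus $D(i,j)$ is the minimum total value of a chain of staircases and cell sides that leads from $(0,0)$ to $(x_i,y_j)$, where the value of a side is its cost.
By Lemma~\ref{lem:sound}, every such chain to $(|P|,|Q|)$ has value at least $\CDTW(P,Q)$.
Splitting $\gamma^*$ at all its grid points and applying Lemma~\ref{lem:complete} gives a chain of value at most $\CDTW(P,Q)$.

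\paragraph{Complexity.}
We process the pairs $(i,j)$ in lexicographic order.
The cost of a single cell or side takes constant time by Lemma~\ref{lem:cell}.
For each strip, we maintain one instance of Lemma~\ref{lem:monge}, which applies by Lemma~\ref{lem:qi}.
In $P$-strip $i$, its inputs are the finite numbers $E(s)=\min\{D(i-1,s-1),B(i,s)-c(C_{i,s})\}$.
Each is known once the pair $(i,s)$ has been processed, and $Q$-strips are symmetric.
In total, we evaluate $\Oh(n^2\log n)$ run costs.
By Lemma~\ref{lem:oracle}, the running time is $\Oh(n^2\log^3n)$.
\end{proof}

For small distances, we restrict the computation to a band, as is standard for edit distance~\cite{Ukk85} and discrete DTW~\cite{Kus19}.

\begin{lemma}\label{lem:band}
If $P$ and $Q$ are normalized and a path of cost at most $k$ leads from $(0,0)$ to a point of $C_{i,j}$, then $|j-i|\le8k+2$.
\end{lemma}
\begin{proof}
By symmetry, assume that $j>i$.
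Along the trace of the path, the difference between the second and the first cell index starts at $0$ and changes by $1$ in each step.
For each integer $e$ with $0<e<j-i$, consider the first step that reaches difference $e+1$.
The preceding cell has difference $e$, and it is entered and left by $Q$-events.
The path thus spends at least one unit of time in that cell.

Cells are opposite for one of the two parities of $e$, so at least $(j-i-2)/2$ of these distinct cells are opposite.
In an opposite cell, the gap changes monotonically at unit speed, and one unit of time costs at least $\frac14$.
Hence $(j-i-2)/8\le k$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:low}]
If $k\ge n$, use Main Theorem~\ref{thm:ub}.
Otherwise, let $\Delta:=\lfloor8k\rfloor+3$, and run the recurrences only on cells and grid points with $|i-j|\le\Delta$, treating all other values as $\infty$.
The result is still at least $\CDTW(P,Q)$.
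If $\CDTW(P,Q)\le k$, then Lemma~\ref{lem:band} places in the band every grid point and every cell met by $\gamma^*$.
The chain obtained from $\gamma^*$ remains available, so the result is exact.
We report that the distance exceeds $k$ whenever the result does.

Each strip meets the band in $\Oh(\Delta)$ consecutive cells, so $\Oh(n\Delta\log n)$ run costs are evaluated.
Partition the $P$-strips into groups of $\Delta$ consecutive strips.
The runs needed for one group involve subcurves of $P$ and $Q$ with $\Oh(\Delta)$ edges each, and we apply Lemma~\ref{lem:oracle} to these subcurves.
We treat the $Q$-strips in the same way.
The preprocessing takes $\Oh(n\Delta\log n)$ time in total, and the whole algorithm takes $\Oh(nk\log^3n)$ time.
\end{proof}

\paragraph{AI Disclosure:}
This paper was written by an AI system. Its proofs have not been machine-checked, and its algorithms have not been implemented.

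\begin{thebibliography}{99}\small

\bibitem{ABV15} A. Abboud, A. Backurs, and V. Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. FOCS 2015.

\bibitem{BGK26} I. Boneh, S. Golan, and T. Kociumaka. Dynamic time warping in the low-distance regime. arXiv:2609.40249, 2026.

\bibitem{BBKNPW20} M. Brankovic, K. Buchin, K. Klaren, A. Nusser, A. Popov, and S. Wong. $(k,l)$-medians clustering of trajectories using continuous dynamic time warping. SIGSPATIAL 2020.

\bibitem{Bri14} K. Bringmann. Why walking the dog takes time: Fr\'echet distance has no strongly subquadratic algorithms unless SETH fails. FOCS 2014.

\bibitem{BK15} K. Bringmann and M. K\"unnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. FOCS 2015.

\bibitem{BBSW25} K. Buchin, M. Buchin, J. E. Swiadek, and S. Wong. Fundamentals of computing continuous dynamic time warping in 2D under different norms. Preprint, 2025.

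\bibitem{BNW22} K. Buchin, A. Nusser, and S. Wong. Computing continuous dynamic time warping of time series in polynomial time. SoCG 2022.

\bibitem{Buc07} M. Buchin. \emph{On the Computability of the Fr\'echet Distance Between Triangulated Surfaces}. PhD thesis, Freie Universit\"at Berlin, 2007.

\bibitem{Chu26} N. Chukhin. Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors. arXiv:2611.06231, 2026.

\bibitem{EFV07} A. Efrat, Q. Fan, and S. Venkatasubramanian. Curve matching, time warping, and light fields: New algorithms for computing similarity between curves. \emph{J. Math. Imaging Vis.} 27(3), 2007.

\bibitem{EK26} A. A. Erg\"ur and S. Khowala. Approximating CDTW distance of piecewise algebraic curves. arXiv:2609.04294, 2026.

\bibitem{GG89} Z. Galil and R. Giancarlo. Speeding up dynamic programming with applications to molecular biology. \emph{Theor. Comput. Sci.} 64(1), 1989.

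\bibitem{HL87} D. S. Hirschberg and L. L. Larmore. The least weight subsequence problem. \emph{SIAM J. Comput.} 16(4), 1987.

\bibitem{Kus19} W. Kuszmaul. Dynamic time warping in strongly subquadratic time: Algorithms for the low-distance regime and approximate evaluation. ICALP 2019.

\bibitem{MSS18} A. Maheshwari, J.-R. Sack, and C. Scheffer. Approximating the integral Fr\'echet distance. \emph{Comput. Geom.} 70--71, 2018.

\bibitem{MP99} M. E. Munich and P. Perona. Continuous dynamic time warping for translation-invariant curve alignment with applications to signature verification. ICCV 1999.

\bibitem{SB94} B. Serra and M. Berthod. Subpixel contour matching using continuous dynamic programming. CVPR 1994.

\bibitem{Ukk85} E. Ukkonen. Algorithms for approximate string matching. \emph{Inf. Control} 64(1--3), 1985.

\bibitem{Wil05} R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theor. Comput. Sci.} 348(2--3), 2005.

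\end{thebibliography}

\end{document}
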